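\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}

\title[Periodic solutions for non-monotone cyclic feedback]{Periodic solutions and connecting orbits in differential delay equations with cyclic non-monotone negative feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34K13; Secondary: 37C25, 37C29, 92C45}
\keywords{Cyclic feedback, discrete Lyapunov functional, periodic solutions, fixed point index, connecting orbits, gene regulatory systems}

\begin{document}

\begin{abstract}
We consider dissipative cyclic systems of $N+1$ differential equations with nearest neighbor coupling, a delay, and negative feedback around the loop. The nonlinearities obey sign conditions but need not be monotone. If the zero equilibrium has $2m$ unstable eigenvalues and non-oscillating solutions tend to zero, then each of the $m$ lowest oscillation classes contains a periodic solution with exactly two zeros per period. In particular, for unidirectional loops of any length with linear decay and a one-sided bound on the feedback, instability alone implies a slowly oscillating periodic solution. For general $N$ this was known only for monotone feedback or under further spectral conditions. We also show that zero is connected to each of the $m$ classes, and each class to every lower one. The results cover gene regulatory networks with humped response functions.
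\end{abstract}

\maketitle

\section{Introduction}

A dissipative flow in the plane whose only equilibrium is a source has a periodic orbit. Since the work of Goodwin \cite{Goodwin}, the same principle has been expected of negative feedback loops with many variables and with delays: once the equilibrium is unstable, there should be a periodic solution. For scalar equations $\dot x(t)=-\mu x(t)+g(x(t-\tau))$ this is a theorem, and it needs only the sign condition $xg(x)<0$ and a one-sided bound on $g$ \cite{HT}. Mallet-Paret \cite{MP88} introduced a discrete Lyapunov functional for such equations and found a periodic solution in each oscillation class that is unstable at zero. Connecting orbits between the classes were obtained by Fiedler and Mallet-Paret \cite{FMP}, and by McCord and Mischaikow \cite{MM}. For loops without delay, see \cite{HTW} and \cite{MPSmith} in the monotone case, and Gedeon and Mischaikow \cite{GM} in the non-monotone case.

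For systems with delay there have been two approaches. The first constructs a return map on a convex cone of initial states and applies an ejective fixed point theorem. It was developed by an der Heiden \cite{AdH}, Mahaffy \cite{Mah}, Hale and Ivanov \cite{HI}, and Ivanov and Lani-Wayda \cite{ILW04,ILW20}. The last paper treats unidirectional loops of any length without monotonicity, but it needs two conditions besides instability. Real eigenvalues are excluded, so that solutions return to the cone. Further, the projection onto the leading eigenspace must be bounded below on the cone, which in practice excludes a second unstable pair with imaginary part in $(-\pi/\tau,\pi/\tau)$. These restrictions are real: the first excluded situation occurs for three or more variables, the second for five or more \cite{ILW24,BHIT}.

The second approach uses the Lyapunov functional and the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite{MPS1,MPS2}. In this way Ivanov and Lani-Wayda \cite{ILW24} removed both spectral conditions, admitted coupling to both neighbors, and obtained a periodic orbit as the boundary of a two-dimensional unstable manifold. The price is monotonicity, without which the Poincar\'e--Bendixson theorem is not available. For non-monotone unidirectional systems, Garab \cite{Garab} constructed a Morse decomposition of the attractor, and Bal\'azs and Garab \cite{BG} extended the functional to variable delays.

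\medskip
In the present paper we show that neither monotonicity nor the additional spectral conditions are needed. We work with the nearest neighbor coupling of \cite{MPS1,ILW24} and assume only sign conditions, point dissipativity, and that non-oscillating solutions tend to zero. Then $2m$ unstable eigenvalues force $m$ periodic orbits, one in each of the classes $1,3,\dots,2m-1$, and connecting orbits between any two of these classes. For the unidirectional systems of \cite{ILW04,ILW20} with positive decay rates, this settles the existence problem in the whole region of linear instability.

The usual way to compute a fixed point index is to deform the equation into a simple one. Here this is not possible, because a deformation need not preserve dissipativity, and it may create solutions that do not return. We therefore deform the solutions instead. A solution follows the given equation up to a switching time, then follows a fixed linear system in which every solution oscillates, and is rescaled after $n$ oscillations. None of these operations increases the Lyapunov functional. For large $n$ we can move the switching time from infinity to the start with uniform bounds, and find that the $n$-th power of the return map has index $\pm1$ in each class. The mod $p$ theorem of Zabreiko, Krasnosel'skii \cite{ZK} and Steinlein \cite{St} then gives a fixed point of the return map itself; this last step is familiar from asymptotic fixed point theory \cite{Nu}. The same deformation yields the connecting orbits. The idea of prescribing the drops of a zero number by a degree argument goes back to Brunovsk\'y and Fiedler \cite{BF} and to \cite{FMP}.

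\medskip
Section 2 states the assumptions, recalls what we use from \cite{MPS1}, and shows that zero repels the lowest $m$ classes. Section 3 contains the deformation and its two applications. The main theorem is in Section 4. In Section 5 we verify the assumptions for systems with additive coupling and give explicit borders for the feedback strength. Section 6 treats gene regulatory networks.

\section{Cyclic negative feedback systems, linearization and discrete Lyapunov functional}

\subsection{Cyclic negative feedback}
Let $N\ge0$ and $\tau>0$. We study the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\dot x^0&=f^0(x^0,x^1),\\
\dot x^i&=f^i(x^{i-1},x^i,x^{i+1}),\quad 1\le i\le N-1,\\
\dot x^N&=f^N(x^{N-1},x^N,x^0(t-\tau)),
\end{aligned}\right.
\end{equation}
which for $N=0$ means $\dot x^0=f^0(x^0,x^0(t-\tau))$. Our feedback condition is the following (the argument $u$ is absent for $i=0$).

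\medskip\noindent\textbf{(A1)} The $f^i$ are locally Lipschitz continuous, and
\[
f^i(u,x,v)=a_iu+c_ix+\delta_ib_iv,
\]
where $a_i,b_i,c_i$ are continuous functions of $(u,x,v)$ with $a_0=0$, $a_i\ge0$, $b_i>0$, and where $\delta_i=1$ for $i<N$, $\delta_N=-1$.

\medskip
The monotone systems of \cite{ILW24} satisfy (A1), as one sees by integrating the partial derivatives along rays from the origin. So do the systems of Section 5, in which the nonlinearities may have any number of humps.

Let $\mathbb K=[-\tau,0]\cup\{1,\dots,N\}$ and $X=C(\mathbb K,\R)$, with the maximum norm $\|\cdot\|$. The state $x_t\in X$ of a solution is given by $x_t(\theta)=x^0(t+\theta)$ on $[-\tau,0]$ and $x_t(i)=x^i(t)$ for $1\le i\le N$. By $X^1$ we denote the space of states which are $C^1$ on $[-\tau,0]$, with the $C^1$ norm, and by $\Lip\psi$ the Lipschitz constant of $\psi$ on $[-\tau,0]$. The solution of \eqref{sys} with initial state $\psi$ is $x^\psi$, and $\Phi(t,\psi)=x^\psi_t$. A solution defined on $\R$ is called entire. We assume point dissipativity:

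\medskip\noindent\textbf{(A2)} All solutions exist for $t\ge0$, and there is $R>0$ such that they all satisfy $\limsup_{t\to\infty}\|x_t\|<R$.

\subsection{Associated linear systems}
We put $x^{N+1}(t):=-x^0(t-\tau)$, and for $N=0$ accordingly $\psi(1):=-\psi(-\tau)$. By (A1), every solution of \eqref{sys} solves a linear system
\begin{equation}\label{lin}
\dot x^i=a_i(t)x^{i-1}+c_i(t)x^i+b_i(t)x^{i+1},\qquad 0\le i\le N,
\end{equation}
with continuous coefficients such that $a_0=0$, $a_i\ge0$, $b_i>0$. Whenever we refer to \eqref{lin}, these properties are understood. Convex combinations of such systems are again of this type. The linearization of \eqref{sys} at zero is the system \eqref{lin} whose coefficients are the values of $a_i,b_i,c_i$ at the origin.

A nonzero solution of \eqref{lin} never reaches the zero state. Indeed, if $x_t=0$ and the equations hold on $[t-\tau,t]$, then $x^0,x^1,\dots,x^{N+1}$ vanish successively on this interval, so $x_{t-\tau}=0$.

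We write
\[
\pi\psi=(\psi(0),\psi(1))\in\R^2 .
\]
A zero $t$ of $x^0$ is called \emph{transversal} if $x^1(t)\ne0$; then $\dot x^0(t)=b_0(t)x^1(t)\neq0$. It is called a \emph{double zero} if $\pi x_t=0$.

\subsection{Discrete Lyapunov functional and eigenspace structure}
For $\psi\in X\setminus\{0\}$, let $V(\psi)\in\{1,3,5,\dots,\infty\}$ be the supremum of the number of sign changes in the closed-up sequences
\begin{equation}\label{closed}
\psi(\theta_1),\ \dots,\ \psi(\theta_p),\ -\psi(\theta_1),
\end{equation}
taken over all points $\theta_1<\dots<\theta_p$ of $\mathbb K$ at which $\psi\ne0$. This is the number of sign changes of $\psi$, rounded up to an odd number, that is, the functional $V^-$ of \cite{MPS1}. Adding points never lowers the count in \eqref{closed}. The functional is lower semicontinuous, so the cones
\[
\Sigma_k=\{0\}\cup\{\psi\in X\setminus\{0\}: V(\psi)\le 2k-1\}
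\]
are closed. We call $\psi\in X^1$ \emph{regular} if its zeros in $[-\tau,0]$ are simple, if $\psi(0)=0$ implies $\psi'(0)\psi(1)>0$, and if $V$ is finite and constant on an $X^1$-neighborhood of $\psi$. Regular states have $\pi\psi\ne0$, and their positive multiples are regular.

We use the following results of Mallet-Paret and Sell \cite{MPS1}. Parts a) and b) are in Section 2 there, and part c) follows from Theorems 3.1, 3.2 and Corollary 3.3 (see also the account in \cite{ILW24}).

\begin{prop}\label{MPS}
Let $x$ be a nonzero solution of \eqref{lin} for $t\ge0$.
\begin{enumerate}
\item[a)] $V(x_t)$ is non-increasing.
\item[b)] If $t\ge4\tau$ and $V(x_{t-4\tau})=V(x_t)<\infty$, then $x_t$ is regular.
\item[c)] For constant coefficients, the real parts of the eigenvalues, repeated according to multiplicity, can be ordered as
\[
\alpha_1\ge\alpha_1'>\alpha_2\ge\alpha_2'>\alpha_3\ge\cdots .
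\]
Let $E_k$ be the two-dimensional real generalized eigenspace belonging to $\alpha_k,\alpha_k'$, and $Y_k=E_1\oplus\dots\oplus E_k$. Then $V=2k-1$ on $E_k\setminus\{0\}$, and $Y_k\subset\Sigma_k$.
\end{enumerate}
\end{prop}

\begin{cor}\label{drop}
\begin{enumerate}
\item[a)] Let a solution of \eqref{lin} start in $\Sigma_k\setminus\{0\}$ at time $t_0$, and let $t_1,\dots,t_p$ be double zeros with $t_j\ge t_{j-1}+4\tau$ for $1\le j\le p$. Then $V(x_{t_j})\le V(x_{t_j-4\tau})-2$ for all $j$, and $p\le k-1$.
\item[b)] Let solutions $x^{(j)}$ of \eqref{sys}, defined on intervals that exhaust $\R$, converge locally uniformly to a nonzero entire solution $x$. Suppose that for each $t\ge t_0$ one has $V(x^{(j)}_t)=J<\infty$ for all large $j$. Then $V(x_t)=J$ for all $t\ge t_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Ad a): The states $x_{t_j}$ are not regular, so $V$ drops on $[t_j-4\tau,t_j]$. Its values are odd and positive.

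Ad b): Lower semicontinuity gives $V(x_t)\le J$ for $t\geq t_0$. Hence $V(x_t)$ is eventually constant, and $x_t$ is regular for large $t$. By the equation, $x_t^{(j)}\to x_t$ in $X^1$. Thus $V(x_t)=J$ for large $t$, and by monotonicity for all $t\ge t_0$.
\end{proof}

Proposition \ref{MPS} b) gives no information on the first $4\tau$ units of time. We need a version that does.

\begin{lem}\label{early}
Let $x$ solve \eqref{lin} on $[0,T]$. If the initial state is regular and $V(x_t)$ is constant on $[0,T]$, then $\pi x_t\ne0$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Otherwise there is a first double zero $t_1>0$. Every zero of $x^0$ in $(-\tau,t_1)$ is isolated and is a sign change. There are two cases.

\emph{Case 1:} $x^r(t_1)\ne0$ for some $r\le N+1$. We take the smallest such $r$; then $r\ge2$.

\emph{Case 2:} $x^0,\dots,x^{N+1}$ all vanish at $t_1$. We put $r=N+1$. In this case $x^0$ changes sign at $t_1-\tau$.

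In both cases $x^r(t)$ has a constant sign $\varsigma\ne0$ for $t<t_1$ close to $t_1$. The functions $z^i(s)=\varsigma(-1)^{r-i}x^i(t_1-s)$ satisfy
\[
\frac{dz^i}{ds}=a_iz^{i-1}-c_iz^i+b_iz^{i+1},\qquad z^i(0)=0\qquad(0\le i<r).
\]
This is a cooperative linear system with the positive input $z^r$, and all $b_i$ are positive. So all $z^i(s)$ are positive for small $s>0$. In other words, $x^0(t),\dots,x^r(t)$ alternate in sign for $t<t_1$ close to $t_1$.

Choose points $\theta_1<\dots<\theta_p$ which realize $V(x_{t_1})$ in \eqref{closed}. After adding points we may assume that $\theta_1<0$, and moreover the following. In Case 1 the point $r$ is among them if $r\le N$, and $\theta_1=-\tau$ if $r=N+1$. In Case 2, $x^0$ has no zero in $(t_1-\tau,t_1+\theta_1]$. The signs at these points persist when $t_1$ is replaced by a slightly smaller $t$. The positions $0,\dots,r-1$ lie in one gap of the closed-up sequence, and this gap contributes at most one sign change. We insert these positions.

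In Case 1 the gap ends with the entry $x^r(t)$, so it now contributes at least $r\ge2$ sign changes. In Case 2 we also add the point $-\tau$. The sequence then ends with $x^0(t),\dots,x^{N+1}(t)$, and $x_t(-\tau)$, $x_t(\theta_1)$ have opposite signs. This gives at least $N+2\ge2$ sign changes in place of at most one. In both cases $V(x_t)>V(x_{t_1})$, a contradiction.
\end{proof}

\subsection{Linearization and local dynamics}
The next lemma says that a solution in $\Sigma_k$ cannot grow more slowly than the first $k$ pairs of eigenvalues indicate.

\begin{lem}\label{growth}
Fix a system \eqref{lin} with constant coefficients, an integer $k\ge1$ and $\gamma<\alpha_k'$. There is $\eta>0$ with the following property. If the coefficients of another system \eqref{lin} stay within $\eta$ of these constants on $[0,\infty)$, then $e^{-\gamma t}\|x_t\|$ is unbounded for each of its solutions $x$ that starts in $\Sigma_k\setminus\{0\}$.
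\end{lem}

\begin{proof}
We may assume $\gamma>\alpha_{k+1}$. Let $S(t)$ be the semigroup of the constant system, and $\Pi$ the spectral projection onto $Y_k$. For a solution $z$ of either system put
\[
e_s(z)=(\pi z_{s+4\tau},\pi z_{s+8\tau},\dots,\pi z_{s+4k\tau})\in\R^{2k}.
\]
By Corollary \ref{drop} a),
\begin{equation}\label{enz}
e_s(z)\ne0\quad\text{if } z_s\in\Sigma_k\setminus\{0\}.
\end{equation}
For the constant system, $e_s(z)$ is a bounded linear function of $z_s$ which is injective on $Y_k$. So there are $\kappa\in(0,1)$ and $c>0$ such that $|e_s(z)|\ge2c\|z_s\|$ whenever $z_s$ lies in the cone
\[
\mathcal C=\{\varphi:\|\varphi-\Pi\varphi\|\le\kappa\|\Pi\varphi\|\}.
\]
By the standard spectral estimates \cite{HL}, there is $h>0$ with $\|S(h)\varphi\|\ge4e^{\gamma h}\|\varphi\|$ on $Y_k$ and $\|S(h)\varphi\|\le e^{\gamma h}\|\varphi\|$ on $\ker\Pi$.

On time intervals of bounded length, the evolution operators of the two systems differ by $O(\eta)$ in norm. Hence, for small $\eta$, each solution $z$ of the perturbed system with $z_s\in\mathcal C$ satisfies
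\[
z_{s+h}\in\mathcal C,\qquad \|\Pi z_{s+h}\|\ge2e^{\gamma h}\|\Pi z_s\|,\qquad |e_s(z)|\ge c\|z_s\|.
\]

Now let $x$ be as in the lemma, and suppose that $e^{-\gamma t}\|x_t\|$ is bounded. Since $V(x_t)$ is eventually constant, some state $x_s$ is regular. For solutions $z$ of the perturbed system with $z_s\in Y_k$ we get
\[
|e_{s+jh}(z)|\ge c'\,2^je^{\gamma jh}\|z_s\|\qquad(j\ge0)
\]
with some $c'>0$. As $\dim Y_k=2k$, there is for each $j$ such a solution $z^{(j)}$ with $e_{s+jh}(x+z^{(j)})=0$, and $\|z_s^{(j)}\|=O(2^{-j})$. The space $Y_k\subset X^1$ has finite dimension, so $z^{(j)}_s\to0$ in $X^1$. By regularity, $x_s+z^{(j)}_s\in\Sigma_k\setminus\{0\}$ for large $j$. This contradicts \eqref{enz}.
\end{proof}

We shall normalize states by
\[
\nu(\psi)=\Big(\int_{-\tau}^0\psi(\theta)^2\,d\theta+\sum_{i=1}^N\psi(i)^2\Big)^{1/2},
\]
which is positive and continuously differentiable on $X\setminus\{0\}$.

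\begin{cor}\label{sphere}
Let $S(t)$ be the semigroup of a system \eqref{lin} with constant coefficients, and let $\cK\subset\Sigma_k\setminus\{0\}$ be compact. Then the $X^1$-distance from $S(t)\psi/\nu(S(t)\psi)$ to the sphere $\{\varphi\in Y_k:\nu(\varphi)=1\}$ tends to zero as $t\to\infty$, uniformly for $\psi\in\cK$.
\end{cor}

\begin{proof}
Take $\alpha_{k+1}<\gamma<\gamma'<\alpha'_k$, and let $\Pi$ be as above. Solutions starting in $\ker\Pi$ are $O(e^{\gamma t})$, for large $t$ also in $X^1$. By Lemma \ref{growth}, $\Pi$ has no zero on $\cK$. Hence $\|S(t)\Pi\psi\|\ge ce^{\gamma't}$ on $\cK$ with some $c>0$, and the claim follows.
\end{proof}

Our only spectral assumption is this:

\medskip\noindent\textbf{(A3)} For some $m\ge1$, the linearization of \eqref{sys} at zero has at least $2m$ eigenvalues with positive real part, counted with multiplicity.

\medskip
Thus $\alpha_m'>0$. The eigenvalues may be real, and zero need not be hyperbolic. From now on (A1)--(A3) are assumed. The proof of part b) below is the covering argument known from dissipativity and persistence theory \cite{HW}.

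\begin{prop}\label{absorb}
\begin{enumerate}
\item[a)] There is $\varepsilon>0$ such that every solution of \eqref{sys} starting in $\Sigma_m\setminus\{0\}$ satisfies $\|x_t\|>\varepsilon$ at arbitrarily large times.
\item[b)] There is a compact, forward invariant set $B_*\subset\Sigma_m\setminus\{0\}$, on which $\Lip$ is bounded, such that every compact set $\cK\subset\Sigma_m\setminus\{0\}$ satisfies $\Phi(t,\cK)\subset B_*$ for all large $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Ad a): Apply Lemma \ref{growth} to the linearization, with $k=m$ and $\gamma=0$. If $\|x_t\|\le\varepsilon$ from some time on and $\varepsilon$ is small, then the coefficients along $x$ stay within $\eta$ of their values at the origin. So $x$ is unbounded, which is absurd.

Ad b): Let $L$ be the maximum of $|f^0|$ for arguments in $[-R,R]$. The set
\[
B=\{\psi\in\Sigma_m:\ \varepsilon\le\|\psi\|\le R,\ \Lip\psi\le L\}
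\]
is compact. For $\psi\in\Sigma_m\setminus\{0\}$ there is $t_\psi\ge\tau$ such that $\|x^\psi_t\|<R$ on $[t_\psi-\tau,t_\psi]$ and $\|x^\psi_{t_\psi}\|>\varepsilon$. These strict inequalities persist for nearby initial states. Hence $\Phi(t_\psi,\cdot)$ maps a neighborhood of $\psi$ in $\Sigma_m$ into $B$.

Cover $B$ by finitely many such neighborhoods, and let $T_B$ be the largest of the corresponding times. A solution starting in $B$ returns to $B$ at a time in $[\tau,T_B]$. Therefore the compact set $B_*=\Phi([0,T_B]\times B)$ is forward invariant. It does not contain zero, and $\Lip$ is bounded on it by the equation for $x^0$. Finally, any compact $\cK\subset\Sigma_m\setminus\{0\}$ is covered by finitely many of the neighborhoods.
\end{proof}

For $1\le k\le m$, let $M_k$ be the set of states of those entire solutions which are bounded, are bounded away from zero, and satisfy $V(x_t)=2k-1$ for all $t$. These are the analogues of the Morse sets of \cite{MP88}. The orbit of such a solution has compact closure in $\Sigma_m\setminus\{0\}$, so $M_k\subset B_*$. By Corollary \ref{drop} b), $M_k$ is compact. For the same reason, if a solution lies in $B_*$ and has $V(x_t)=2k-1$ for all large positive (negative) $t$, then its $\omega$-limit ($\alpha$-limit) set is contained in $M_k$.

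For periodic solutions, but not for connecting orbits, we need one more assumption. It excludes nonzero equilibria, among other things, and it holds automatically for the systems of Section 5.

\medskip\noindent\textbf{(A4)} If $x^0(t)\ge0$ for all large $t$, or $x^0(t)\le0$ for all large $t$, then $x_t\to0$ as $t\to\infty$.

\section{A deformation of the solutions and the index of the return map}

\subsection{A reference system}
Consider the constant coefficient system
\begin{equation}\label{ref}
\dot y^i=y^{i+1}\quad(0\le i<N),\qquad \dot y^N=-\beta y^0(t-\tau),
\end{equation}
which is of type \eqref{lin} for $\beta>0$.

\begin{lem}\label{osc}
There are $\beta,\ell>0$ such that, whenever \eqref{ref} holds on $[s,s+\ell]$, the function $y^0$ has a zero in $[s-\tau,s+\ell]$. In particular, \eqref{ref} then has no real eigenvalue.
\end{lem}

\begin{proof}
Let $s=0$. Put $\phi(t)=(t(\ell-t))^{N+2}$ on $[0,\ell]$ and $\phi=0$ elsewhere. The function $(-1)^{N+1}\phi^{(N+1)}$ is positive on an interval $((1-q)\ell,\ell)$, where $q>0$ does not depend on $\ell$ by scaling. Choose $\ell$ with $q\ell\ge2\tau$. On $[0,\ell-2\tau]$ the function $\phi(t+\tau)$ has a positive minimum. So for large $\beta$,
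\[
w(t)=(-1)^{N+1}\phi^{(N+1)}(t)+\beta\phi(t+\tau)
\]
is nonnegative, is not identically zero, and has support in $[-\tau,\ell]$. Integration by parts gives
\[
\int w\,y^0\,dt=\int\phi(t)\big[(y^0)^{(N+1)}(t)+\beta y^0(t-\tau)\big]\,dt=0 .
\]
Thus $y^0$ has a zero in $[-\tau,\ell]$. A real eigenvalue $\lambda$ would give a solution with $y^0=e^{\lambda t}$.
\end{proof}

We fix such $\beta$ and $\ell$. From now on $S(t)$, $E_k$ and $Y_k$ refer to \eqref{ref}. Each $E_k$ belongs to a simple pair of non-real eigenvalues.

\subsection{Switching to the reference system}
Let $\chi(t)=\min\{1,\max\{0,t/\tau\}\}$. For $\psi\in X$ and $\sigma\in[-\tau,\infty]$, consider the system \eqref{lin} on $[0,\infty)$ whose coefficients are
\[
(1-\chi(t-\sigma))\cdot\big(\text{coefficients along }x^\psi\big)+\chi(t-\sigma)\cdot\big(\text{coefficients of \eqref{ref}}\big).
\]
We denote its solution with initial state $\psi$ by $y=y(\psi,\sigma)$. It agrees with $x^\psi$ for $t\le\sigma$ and solves \eqref{ref} for $t\ge\sigma+\tau$. In particular
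\[
y_t(\psi,\infty)=\Phi(t,\psi),\qquad y_t(\psi,-\tau)=S(t)\psi .
\]
The state $y_t(\psi,\sigma)$ depends continuously on $(t,\psi,\sigma)$, and for $t\ge\tau$ it does so as an element of $X^1$. Proposition \ref{MPS}, Corollary \ref{drop} a) and Lemma \ref{early} apply to $y$.

For $\rho>1$ define the compact set
\[
D_\rho=\{\psi\in X:\ 1/\rho\le\|\psi\|\le\rho,\ \Lip\psi\le\rho\}.
\]
The point of the next lemma is that $\rho$ does not depend on $\cK$.

\begin{lem}\label{unif}
Let $1\le k\le m$. There is $\rho>1$ such that $D_\rho$ contains $B_*$ and the sphere $\{\varphi\in Y_k:\nu(\varphi)=1\}$, and such that the following holds for every compact $\cK\subset\Sigma_k\setminus\{0\}$.
\begin{enumerate}
\item[a)] There is $T_\cK$ such that for all $t\ge T_\cK$, $\psi\in\cK$, $s\in[0,1]$ and $\sigma\in[-\tau,\infty]$,
\[
x^\psi_t/\nu(x^\psi_t)^s\in D_\rho\qquad\text{and}\qquad y_t/\nu(y_t)\in D_\rho .
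\]
\item[b)] If {\rm(A4)} holds, there is $\ell_\cK$ such that for all $\psi\in\cK$ and all $\sigma$, the function $y^0$ has a zero in every interval $[t,t+\ell_\cK]$ with $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Ad a): For large $\rho$, the set $D_\rho$ contains an $X^1$-neighborhood of the sphere, and all states $\varphi/\nu(\varphi)^s$ with $\varphi\in B_*$, $s\in[0,1]$.

Next consider the solutions $y(\varphi,0)$ with $\varphi\in B_*\cap\Sigma_k$. Their states at time $\tau$ form a compact subset of $\Sigma_k\setminus\{0\}$, and afterwards they solve \eqref{ref}. By Corollary \ref{sphere}, their normalized states lie in $D_\rho$ from some common time on. Up to that time their states form a compact set which avoids zero and on which $\Lip$ is bounded. After enlarging $\rho$ we therefore have
\begin{equation}\label{fromB}
y_t(\varphi,0)/\nu(y_t(\varphi,0))\in D_\rho\qquad(t\ge0,\ \varphi\in B_*\cap\Sigma_k).
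\end{equation}
This fixes $\rho$.

Given $\cK$, choose $T'\ge0$ with $\Phi(t,\cK)\subset B_*$ for $t\ge T'$. The first assertion holds for $t\ge T'$. For the second, assume first that $\sigma\ge T'$ and $t\ge T'$. If $t\le\sigma$, then $y_t\in B_*$. If $t>\sigma$, then $y_t=y_{t-\sigma}(x^\psi_\sigma,0)$, and \eqref{fromB} applies. For $\sigma\in[-\tau,T']$ and $\psi\in\cK$, the states $y_{T'+\tau}(\psi,\sigma)$ form a compact subset of $\Sigma_k\setminus\{0\}$ and evolve by \eqref{ref}. Corollary \ref{sphere} now provides $T_\cK$.

Ad b): Solutions in $B_*$ do not tend to zero. By (A4), their component $x^0$ takes both signs on $[0,\infty)$. By compactness it does so on a common interval $[0,\ell_1]$. Hence $y^0$ has a zero in each subinterval of $[T',\sigma]$ of length $\ell_1$. By Lemma \ref{osc}, it has a zero in each subinterval of $[\sigma,\infty)$ of length $\ell+\tau$. We can take $\ell_\cK=T'+\ell_1+\ell+\tau$.
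\end{proof}

\subsection{Solutions with prescribed double zeros}

\begin{prop}\label{zeros}
Let $k\ge1$ and $\delta>0$. Let $t_1,\dots,t_{k-1}$ be given with $t_j\ge t_{j-1}+4\tau$, where $t_0=0$. Then there is $\psi\in Y_k$ with $\nu(\psi)=\delta$ such that $\pi x^\psi_{t_j}=0$ for $1\le j\le k-1$.
\end{prop}

\begin{proof}
Put $t_k=t_{k-1}+4\tau$. On the sphere $\{\psi\in Y_k:\nu(\psi)=\delta\}$ of dimension $2k-1$, consider the maps
\[
e(\psi,\sigma)=\big(\pi y_{t_1}(\psi,\sigma),\dots,\pi y_{t_k}(\psi,\sigma)\big)\in\R^{2k}.
\]
They have no zero, by Corollary \ref{drop} a). For $\sigma=-\tau$ the map is linear in $\psi$, so it comes from an isomorphism $Y_k\to\R^{2k}$. By homotopy, $e(\cdot,\infty)/|e(\cdot,\infty)|$ has degree $\pm1$ and is onto the unit sphere. In particular it takes a value whose first $2k-2$ coordinates vanish.
\end{proof}

\subsection{The return map}
In this subsection (A4) is assumed, $k\le m$ is fixed, and $\rho$ is taken from Lemma \ref{unif}. Let $\Xi=\{\psi\in X:\psi(0)=0\}$.

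For $n\ge1$, let $\Omega_n$ be the set of all $(\psi,\sigma)\in\Xi\times[-\tau,\infty]$ such that $\psi(1)>0$, the function $y^0$ has at least $2n$ positive zeros, and the first $2n$ of them are transversal. Let $T_n(\psi,\sigma)$ be the $2n$-th positive zero. By transversality, which also holds at $t=0$, the set $\Omega_n$ is open and $T_n$ is continuous. At the time $T=T_n(\psi,\sigma)$ we have $y_T\in\Xi$ and $y_T(1)>0$. The \emph{return map} of \eqref{sys} is
\[
P(\psi)=\Phi(T_1(\psi,\infty),\psi),
\]
and $P^n(\psi)=\Phi(T_n(\psi,\infty),\psi)$. If $\psi\in\Sigma_k$, then $y^0$ has at most $2k-1$ sign changes in any open interval of length $\tau$. Therefore
\begin{equation}\label{long}
T_n(\psi,\sigma)\ge\lfloor n/k\rfloor\,\tau\qquad\text{for }(\psi,\sigma)\in\Omega_n,\ \psi\in\Sigma_k.
\end{equation}

We use the Leray--Schauder fixed point index for locally compact maps on open subsets of $\Xi$; see \cite{Nu}. Let $F_n$ be the set of fixed points $\psi$ of $P^n$ with $V(\psi)=2k-1$.

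\begin{prop}\label{index}
For all large $n$, the set $F_n$ is compact and has an open neighborhood $U$ in $\Xi$ on which $P^n$ is defined and locally compact and has no other fixed points. The fixed point index of $P^n$ on $U$ is $\pm1$.
\end{prop}

\begin{proof}
1. \emph{The homotopy.} Put $\cK=D_{2\rho}\cap\Sigma_k$, and let $n$ be so large that
\[
\lfloor n/k\rfloor\,\tau\ge\max\{T_\cK,5\tau\}.
\]
The parameter $\lambda=(s,\sigma)$ runs through the compact arc
\[
\Lambda=\{(s,\infty):0\le s\le1\}\cup\{(1,\sigma):-\tau\le\sigma\le\infty\}.
\]
For $(\psi,\sigma)\in\Omega_n$ define
\[
G(\psi,\lambda)=y_T/\nu(y_T)^s\in\Xi,\qquad\text{where } y=y(\psi,\sigma),\ T=T_n(\psi,\sigma).
\]
Where $T>\tau$, the map $G$ is continuous into $X^1$, and hence locally compact as a map into $X$. Let
\begin{gather*}
\cF=\{(\psi,\lambda):G(\psi,\lambda)=\psi\},\\
\cF'=\{(\psi,\lambda)\in\cF:\psi\in D_{2\rho},\ V(\psi)=2k-1\}.
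\end{gather*}

2. \emph{$\cF'$ is open in $\cF$.} Let $(\psi,\lambda)\in\cF'$. By \eqref{long}, $T\ge\max\{T_\cK,5\tau\}$. So $\psi=G(\psi,\lambda)\in D_\rho$ by Lemma \ref{unif} a). As $y_T$ is a positive multiple of $\psi$, the function $V(y_t)$ is constant on $[0,T]$. Hence $y_T$ and $\psi$ are regular. For nearby elements $(\tilde\psi,\tilde\lambda)$ of $\cF$, the state $\tilde\psi=G(\tilde\psi,\tilde\lambda)$ is close to $\psi$ in $X^1$. Thus $\tilde\psi\in D_{2\rho}$ and $V(\tilde\psi)=2k-1$.

\smallskip
3. \emph{$\cF'$ is compact.} Take a sequence $(\psi_j,\lambda_j)$ in $\cF'$, with return times $T^{(j)}$. By Lemma \ref{unif} b), $T^{(j)}\le2n\ell_\cK$. Passing to a subsequence, we have $\psi_j\to\psi\in\cK$, $\lambda_j\to\lambda=(s,\sigma)\in\Lambda$ and $T^{(j)}\to T\ge5\tau$. With $y=y(\psi,\sigma)$ it follows that $\psi=y_T/\nu(y_T)^s$, and that $\psi_j\to\psi$ in $X^1$.

As in step 2, $V(y_t)$ is constant on $[0,T]$ and $\psi$ is regular. Hence $V(\psi)=2k-1$ and $\psi(1)>0$. By Lemma \ref{early}, all zeros of $y^0$ in $[0,T]$ are transversal. For large $j$ their number therefore equals the number of zeros of $y^0(\psi_j,\sigma_j)$ in $[0,T^{(j)}]$. So $(\psi,\sigma)\in\Omega_n$ and $T=T_n(\psi,\sigma)$, which shows $(\psi,\lambda)\in\cF'$.

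\smallskip
4. \emph{The end $\lambda=(0,\infty)$.} By steps 2 and 3 there is an open set $W\subset\Xi\times\Lambda$, on which $G$ is defined and $T>\tau$, such that $W\cap\cF=\cF'$. By homotopy invariance, the index of $G(\cdot,\lambda)$ on the slice $W_\lambda$ does not depend on $\lambda$.

For $\lambda=(0,\infty)$ we have $G(\cdot,\lambda)=P^n$. The points of $F_n$ lie on periodic orbits in $\Sigma_k\setminus\{0\}$, hence in $B_*\subset D_\rho$. So the slice of $\cF'$ at this parameter is $F_n$, and we take $U=W_{(0,\infty)}$.

\smallskip
5. \emph{The end $\lambda=(1,-\tau)$.} Here $G(\psi)=S(T)\psi/\nu(S(T)\psi)$. A fixed point satisfies $S(T)\psi=\mu\psi$ with $\mu>0$. So it lies in the sum of the generalized eigenspaces of those eigenvalues $z$ of \eqref{ref} for which $e^{zT}=\mu$. These have a common real part, so $\psi\in E_j$ for some $j$. The condition $V(\psi)=2k-1$ gives $j=k$.

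Let $\alpha\pm i\omega$ be the eigenvalues belonging to $E_k$. The line $E_k\cap\Xi$ consists of the states with $y^0(t)=Ce^{\alpha t}\sin\omega t$. It contains exactly one state $\psi^*$ with $\psi^*(1)>0$ and $\nu(\psi^*)=1$. This state lies in $D_\rho$ and is a fixed point, with $T=2\pi n/\omega$ and $\mu=e^{\alpha T}$. Thus $\psi^*$ is the only fixed point in $W_\lambda$.

Since $T>2\tau$ and the zero at $T$ is transversal, $G$ is $C^1$ near $\psi^*$, with compact derivative. The variations of $T$ and of the normalizing factor contribute multiples of $\frac{d}{dt}S(t)\psi^*|_{t=T}$ and of $\psi^*$. Hence
\[
DG(\psi^*)\xi-\mu^{-1}S(T)\xi\in E_k\qquad(\xi\in\Xi).
\]
Suppose $DG(\psi^*)\xi=\xi$. Then $(S(T)-\mu)\xi\in E_k$. All other eigenvalues of \eqref{ref} have real part different from $\alpha$, so $S(T)-\mu$ is injective on the spectral complement of $E_k$. It follows that $\xi\in E_k\cap\Xi=\R\psi^*$. But $G$ is constant along the ray through $\psi^*$, so $DG(\psi^*)\psi^*=0$, and $\xi=0$. Thus $1$ is not an eigenvalue of $DG(\psi^*)$, and the index is $\pm1$.
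\end{proof}

\section{The main theorem}

To pass from $P^n$ to $P$ we use the mod $p$ theorem \cite{ZK,St}, in the form given in \cite{Nu}.

\begin{prop}\label{modp}
Let $Q$ be a continuous compact map from an open subset of a Banach space into that space. Let $p$ be a prime, and let $U$ be an open set on which $Q^p$ is defined. If the set of fixed points of $Q^p$ in $U$ is compact and is mapped into itself by $Q$, then the fixed point indices of $Q^p$ and of $Q$ on $U$ are congruent modulo $p$.
\end{prop}

Recall that (A1) is the feedback condition, (A2) is point dissipativity, and (A3) asks for $2m$ unstable eigenvalues. The compact sets $M_k$ were defined after Proposition \ref{absorb}.

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)}, and let $1\le k\le m$.
\begin{enumerate}
\item[a)] If {\rm(A4)} holds, then \eqref{sys} has a non-constant periodic solution $x$ with $V(x_t)=2k-1$ for all $t$. Its component $x^0$ has exactly two zeros per minimal period, and both are simple. For $k=1$, consecutive zeros are more than $\tau$ apart. In particular, \eqref{sys} has at least $m$ different periodic orbits.
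\item[b)] There is an entire solution with $V(x_t)=2k-1$ for all $t$ which tends to zero as $t\to-\infty$ and has its $\omega$-limit set in $M_k$.
\item[c)] Let $k\ge2$, and let $t_1,\dots,t_{k-1}$ be any real numbers with $t_{j+1}\ge t_j+4\tau$. There is an entire solution in $B_*$ with double zeros at these times. With $t_0=-\infty$ and $t_k=\infty$, it satisfies
\[
V(x_t)=2(k-j)-1\qquad\text{for } t_j\le t\le t_{j+1}-4\tau,\quad 0\le j\le k-1 .
\]
\item[d)] For each $l$ with $1\le l<k$ there is an entire solution whose $\alpha$-limit set lies in $M_k$ and whose $\omega$-limit set lies in $M_l$.
\end{enumerate}
\end{thm}

\begin{proof}
Ad a): Choose a prime $p\ge2k$ for which Proposition \ref{index} holds, and write $F=F_p$. Then $F\subset B_*$ and $P(F)=F$. The map $P$ need not be compact, since its return time can be less than $\tau$. We remedy this first.

Let $L$ be strictly larger than the suprema of $\|\cdot\|$ and $\Lip$ on $B_*$. The set
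\[
D=\{\psi\in\Xi:\|\psi\|\le L,\ \Lip\psi\le L\}
\]
is compact and convex and contains $F$. Let $r:\Xi\to D$ be a continuous retraction. For $\psi$ near $F$, the solution satisfies $\|x_t\|<L$ and $|\dot x^0(t)|<L$ up to the time $T_p(\psi,\infty)>\tau$. Hence $P^p(\psi)\in D$. If in addition $\psi\in D$, then also $P(\psi)\in D$.

It follows that $Q=P\circ r$ is a compact map near $F$, and that $Q^p=P^p\circ r$ near $F$. The homotopy
\[
\psi\mapsto P^p\big((1-s)\psi+s\,r(\psi)\big),\qquad 0\le s\le1,
\]
takes values in $D$ on a small neighborhood $U'$ of $F$. Its fixed points thus satisfy $r(\psi)=\psi$, and for each $s$ they form the set $F$. So $Q^p$ has index $\pm1$ on $U'$. By Proposition \ref{modp}, the index of $Q$ on $U'$ is not zero, and $Q$ has a fixed point $\psi\in U'$. This point is fixed by $Q^p$, so $\psi\in F$ and $P(\psi)=\psi$.

The solution $x^\psi$ has the period $T_1(\psi,\infty)$. In one period $x^0$ has exactly two zeros, both transversal and with opposite slopes, so the period is minimal.

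Now let $k=1$, and let $t<t'$ be consecutive zeros. Since $V=1$, we have $t'-t\ge\tau$. Suppose $t'-t=\tau$. For $N=0$ the zero $t'$ would not be transversal. For $N\ge1$, a state shortly before $t'$ would have one sign change in $(-\tau,0)$ and another between the positions $0$ and $1$, so that $V\ge3$. Hence $t'-t>\tau$.

\medskip
Ad b): Let $\varepsilon$ be as in Proposition \ref{absorb}, and let $\delta>0$ be small. By compactness, all solutions starting on the sphere $\{\psi\in Y_k:\nu(\psi)=\delta\}$ exceed the norm $\varepsilon$ before a common time $\vartheta_\delta$. By Proposition \ref{zeros}, one of them has $k-1$ double zeros, spaced by $4\tau$ and all later than $\vartheta_\delta+1/\delta+4\tau$. By Corollary \ref{drop} a), it has $V=2k-1$ on $[0,\vartheta_\delta+1/\delta]$.

Let $s_\delta\le\vartheta_\delta$ be the first time at which its state has norm $\varepsilon$. Then $s_\delta\to\infty$ as $\delta\to0$. Translate time by $s_\delta$. The translates are bounded by $\varepsilon$ for $t\le0$, and their states at time $0$ lie in a compact subset of $\Sigma_k\setminus\{0\}$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a nonzero entire solution $x$ with $\|x_t\|\le\varepsilon$ for $t\le0$. Corollary \ref{drop} b) gives $V(x_t)=2k-1$ for all $t$. The $\alpha$-limit set of $x$ is invariant and lies in $\Sigma_k$ and in the closed $\varepsilon$-ball. By Proposition \ref{absorb} a) it equals $\{0\}$. For large $t$ we have $x_t\in B_*$, so the $\omega$-limit set lies in $M_k$.

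\medskip
Ad c): For large $n$, Proposition \ref{zeros} with $\delta=1$ gives a solution with double zeros at the times $n+t_j$. Its initial state lies in a fixed compact subset of $\Sigma_k\setminus\{0\}$. Translate time by $n$ and let $n\to\infty$. A subsequence converges to an entire solution in $B_*\cap\Sigma_k$ with double zeros at the $t_j$. On each of the $k-1$ intervals $[t_j-4\tau,t_j]$, the functional drops by at least $2$. As it takes values between $1$ and $2k-1$, it must have the stated values.

\medskip
Ad d): In c), keep $t_1,\dots,t_{k-l}$ fixed and let the remaining times, if any, tend to infinity. A subsequence of the solutions converges to an entire solution $x$ in $B_*\cap\Sigma_k$ with double zeros at $t_1,\dots,t_{k-l}$. By Corollary \ref{drop} b), $V(x_t)=2l-1$ for $t\ge t_{k-l}$. The $k-l$ drops then force $V(x_t)=2k-1$ for $t\le t_1-4\tau$. So the limit sets of $x$ lie in $M_k$ and $M_l$.
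\end{proof}

\begin{rem}
We compare the theorem with earlier results.

1) In contrast to \cite{ILW04,ILW20}, real eigenvalues and further slowly oscillating unstable pairs are allowed, the coupling may go to both neighbors, and the self-coupling may be nonlinear. Moreover, each additional unstable pair yields an additional periodic orbit.

2) In contrast to \cite{ILW24}, no monotonicity is assumed. Accordingly, we do not claim that $M_1$ is a single orbit, or that a periodic orbit bounds the strong unstable manifold. If the feedback is monotone and zero is the only equilibrium, then (A4) is not needed for a periodic orbit in $M_k$. Indeed, $M_k$ is nonempty by part b) and contains no equilibrium, so the theorem of \cite{MPS2} applies.

3) The number $m$ cannot be improved in general. For scalar equations with an odd monotone nonlinearity satisfying the condition of Cao \cite{Cao}, each unstable class contains exactly one periodic orbit, and there are no others; see \cite{GK}.
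\end{rem}

\section{Stability borders and periodic solutions for additive coupling}

We now consider systems of the form
\begin{equation}\label{add}
\left\{\begin{aligned}
\dot x^i&=-\mu_ix^i+h_i(x^{i-1})+g_i(x^{i+1}),\quad 0\le i\le N-1,\\
\dot x^N&=-\mu_Nx^N+h_N(x^{N-1})+g_N(x^0(t-\tau)),
\end{aligned}\right.
\end{equation}
with $\mu_i>0$ and $h_0=0$. The functions $g_i,h_i$ are locally Lipschitz continuous and differentiable at $0$. With $\delta_i$ as in (A1), we assume
\begin{equation}\label{sign}
uh_i(u)\ge0,\qquad \delta_i\,vg_i(v)>0\ \text{ for } v\ne0,\qquad g_i'(0)\ne0 .
\end{equation}
Then (A1) holds with $a_i=h_i(u)/u$ and $b_i=\delta_ig_i(v)/v$, extended continuously to zero. We require one of the following two conditions.

\begin{enumerate}
\item[(U)] \emph{Unidirectional coupling:} all $h_i$ vanish, and at least one $g_i$ is bounded from above or from below.
\item[(B)] \emph{Bidirectional coupling with a stable open loop:} $g_N$ is bounded from above or from below. Further, $|h_i(u)|\le\bar h_i|u|$ for all $i$ and $|g_i(v)|\le\bar g_i|v|$ for $i<N$, where the tridiagonal matrix $A$ with rows $(\bar h_i,-\mu_i,\bar g_i)$ has all its eigenvalues in the open left half plane.
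\end{enumerate}

\begin{prop}\label{verify}
Under \eqref{sign}, each of {\rm(U)} and {\rm(B)} implies {\rm(A2)} and {\rm(A4)}.
\end{prop}

\begin{proof}
Assume (U). On each step of length $\tau$, the equations can be solved in the order $N,N-1,\dots,0$ as scalar linear equations with known input. So solutions exist for all $t\ge0$. As a function of $x^{i+1}$, the input $\tilde g_i$ of the $i$-th equation has the sign of its argument; here $\tilde g_i=g_i$ for $i<N$ and $\tilde g_N(v)=g_N(-v)$. Hence, for $M\ge0$,
\begin{equation}\label{prop}
\limsup_{t\to\infty}x^{i+1}(t)\le M\quad\Longrightarrow\quad\limsup_{t\to\infty}x^i(t)\le\mu_i^{-1}\max_{[0,M]}\tilde g_i ,
\end{equation}
and similarly for lower bounds.

A one-sided bound for some $g_j$ gives an asymptotic one-sided bound for $x^j$ which does not depend on the solution. By \eqref{prop} it passes on to $x^0$, and then to $x^{N+1}=-x^0(\cdot-\tau)$ with the side reversed. Two more rounds bound all components on both sides, which proves (A2).

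If $x^0\ge0$ eventually, then \eqref{prop} with $M=0$ gives $\limsup x^i\le0$ for $i=N,\dots,0$. So $x^0\to0$, and then all components tend to zero. The other sign is analogous.

Assume (B). On each step of length $\tau$ the right hand side grows at most linearly, so solutions exist for all $t\ge0$. Let $x_\pm(t)\in\R^{N+1}$ be the vectors of positive and negative parts of the components, and let $\mathbf e$ be the last unit vector. By \eqref{sign}, their upper right derivatives satisfy
\[
D^+x_\pm\le Ax_\pm+\big(g_N(x^0(t-\tau))\big)_\pm\,\mathbf e .
\]
Since $A$ is cooperative and stable, comparison gives a constant $C$ with
\[
\limsup_{t\to\infty}|x_\pm(t)|\le C\limsup_{t\to\infty}\big(g_N(x^0(t))\big)_\pm .
\]
If $g_N$ is bounded from above, this bounds $x_+$. Then $g_N(x^0)$ is asymptotically bounded from below, which bounds $x_-$. If $x^0\ge0$ eventually, then $x_+\to0$, hence $x^0\to0$, and so $x_-\to0$. The remaining cases are symmetric.
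\end{proof}

Let $J$ be the tridiagonal matrix with rows $(h_i'(0),-\mu_i,g_i'(0))$, that is, the linearization with the delayed link removed. Its off-diagonal entries are nonnegative, so its eigenvalues $-\kappa_0,\dots,-\kappa_N$ are real. In case (U) we have $\kappa_i=\mu_i$. In case (B) the $\kappa_i$ are positive because $J\le A$ entrywise. The characteristic equation of \eqref{add} at zero is
\begin{equation}\label{char}
(z+\kappa_0)\cdots(z+\kappa_N)+Ke^{-z\tau}=0,\qquad K=\prod_{i=0}^N|g_i'(0)| .
\end{equation}
For $k\ge1$ define $\omega_k>0$ and $K_k$ by
\begin{equation}\label{borders}
\omega_k\tau+\sum_{i=0}^N\arctan\frac{\omega_k}{\kappa_i}=(2k-1)\pi,\qquad K_k=\prod_{i=0}^N\sqrt{\omega_k^2+\kappa_i^2}.
\end{equation}
Then $K_1<K_2<\cdots$. In case (U), $K_1$ is the stability border $K_u$ of \cite{ILW24}.

\begin{thm}\label{additive}
Assume \eqref{sign} and either {\rm(U)} or {\rm(B)}.
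\begin{enumerate}
\item[a)] If \eqref{char} has a root with positive real part, which is the case exactly for $K>K_1$, then \eqref{add} has a slowly oscillating periodic solution: $x^0$ has two simple zeros per period, and consecutive zeros are more than $\tau$ apart.
\item[b)] If $K>K_m$, then all conclusions of Theorem \ref{main} hold for $k=1,\dots,m$. In particular there are at least $m$ periodic orbits.
\end{enumerate}
\end{thm}

\begin{proof}
We count the unstable roots, as in \cite{BHIT}. The roots in the closed right half plane are bounded, locally uniformly in $K$, and there are none for small $K$. Purely imaginary roots occur exactly for $K=K_k$, and they are $\pm i\omega_k$. At such a root the number $\tau+\sum_i(z+\kappa_i)^{-1}$ has positive real part. So the root is simple, and
\[
\frac{dz}{dK}=K^{-1}\Big(\tau+\sum_{i=0}^N\frac1{z+\kappa_i}\Big)^{-1}
\]
has positive real part. Hence there is no root in the open right half plane for $K\le K_1$, and there are exactly $2m$ for $K_m<K\le K_{m+1}$. Both assertions now follow from Proposition \ref{verify} and Theorem \ref{main}.
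\end{proof}

The oscillation border $K_c$ of \cite{ILW24}, beyond which \eqref{char} has no real roots, plays no role in this theorem.

\section{Cyclic gene regulatory networks}

Rings of $n$ genes, such as the repressilator \cite{EL}, are modeled by
\begin{equation}\label{gene}
\left\{\begin{aligned}
\dot r_i(t)&=-d_ir_i(t)+\phi_i(p_{i-1}(t-\tau_i)),\\
\dot p_i(t)&=-\tilde d_ip_i(t)+\beta_ir_i(t-\tilde\tau_i),
\end{aligned}\right.\qquad i=1,\dots,n \pmod n .
\end{equation}
Here $r_i$ and $p_i$ are concentrations of messenger RNA and protein. The constants $d_i,\tilde d_i,\beta_i$ are positive, and the delays are nonnegative with positive sum $\tau$. In \cite{ILW24} the response functions $\phi_i$ are monotone Hill functions. A protein that activates a gene at low concentration and represses it at high concentration leads instead to a humped response, for example
\[
\phi(p)=\frac{1+\kappa p}{1+p^q},\qquad\kappa>0,\ q>1 .
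\]
This function takes each value in $(0,1)$ exactly once, and with negative slope. The next theorem admits it whenever its value at the equilibrium is less than $1$.

\begin{thm}\label{genes}
Let the $\phi_i:[0,\infty)\to[0,\infty)$ be bounded and of class $C^1$, and let $(r^*,p^*)$ be a positive equilibrium of \eqref{gene}. Assume that each $\phi_i$ takes the value $\phi_i(p_{i-1}^*)$ only at $p_{i-1}^*$, that $\phi_i'(p^*_{i-1})\ne0$, and that an odd number of these derivatives is negative. Put
\[
K=\prod_{i=1}^n\beta_i|\phi_i'(p_{i-1}^*)|,
\]
and define $K_k$ by \eqref{borders}, with the $2n$ numbers $d_i,\tilde d_i$ in place of the $\kappa_i$. If $K>K_m$, then \eqref{gene} has at least $m$ non-constant nonnegative periodic solutions with different orbits. In particular, linear instability of the equilibrium implies a periodic solution.
\end{thm}

\begin{proof}
Extend $\phi_i$ by $\phi_i(0)$ to negative arguments, and move the equilibrium to zero. Shifting the time argument of each variable collects all delays in one link. Changing the signs of suitable variables makes all other links positive, and then the delayed link is negative. After renumbering we have a system \eqref{add} with $N=2n-1$ that satisfies \eqref{sign} and (U), with the stated value of $K$. Theorem \ref{additive} gives the periodic solutions. As the extended $\phi_i$ are nonnegative, the variation of constants formula on $(-\infty,t]$ shows that every bounded entire solution of \eqref{gene} is nonnegative.
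\end{proof}

\begin{rem}[Final remarks]
1) Theorem \ref{main} says nothing about uniqueness or stability of the periodic orbits. To our knowledge, uniqueness is open even for the three-variable Goodwin model with a Hill function.

2) The sign condition (A1) is essential for our method, since it makes $V$ non-increasing. Equations of Mackey--Glass type in the range where the feedback changes its sign on the attractor are not covered.

3) The functional $V$ is also available for cyclic systems with state-dependent delay \cite{BG}. Whether the deformation of Section 3 can be carried out for them remains to be seen.
\end{rem}

\end{document}
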